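\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Sharp asymptotics of the Whitney constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constants in Whitney's inequality on an interval. In 1982, Sendov
conjectured that the constant $W_k$ for best approximation by polynomials of degree less
than $k$ is at most $1$, and that the constant $W_k'$ for interpolation at equidistant nodes
is at most $2$. The best general bounds have been $2+e^{-2}$ and $3$. We prove that
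$W_k=1/2+O(1/\log k)$ and $W_k'=1+O(1/\log k)$. Thus both conjectures hold for all
sufficiently large $k$, and the elementary lower bounds are asymptotically exact. We also show
that the constant for interpolation in the mean tends to $1$. The proofs combine a Steklov
average of order $k$ that is a positive operator with a discrete seminorm for the values at
the nodes.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be an integer and let $\mathcal P_n$ be the space of algebraic polynomials of
degree at most $n$. The constants studied below do not depend on the interval, and it is
convenient to work on $[0,k]$. For a real-valued $f\in C[0,k]$, put
$$
\|f\|=\max_{[0,k]}|f|,\qquad E_{k-1}(f)=\min_{P\in\mathcal P_{k-1}}\|f-P\|,
$$
and
$$
\Delta_h^kf(x)=\sum_{j=0}^k(-1)^j\binom kj f(x+jh),\qquad
\omega_k(f)=\sup_{0\le x\le x+kh\le k}|\Delta_h^kf(x)|.
$$
We consider two linear methods of approximation. The Lagrange polynomial
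$L(f)\in\mathcal P_{k-1}$ interpolates $f$ at the equidistant nodes
$$
X_k=(x_j)_{j=0}^{k-1},\qquad x_j=\frac{jk}{k-1}.
$$
The polynomial $Q(f)\in\mathcal P_{k-1}$ interpolates $f$ in the mean, that is,
$\int_{j-1}^j(f-Q(f))=0$ for $j=1,\dots,k$. The corresponding Whitney constants are
$$
W_k=\sup\frac{E_{k-1}(f)}{\omega_k(f)},\qquad
W_k'=\sup\frac{\|f-L(f)\|}{\omega_k(f)},\qquad
\widetilde W_k=\sup\frac{\|f-Q(f)\|}{\omega_k(f)},
$$
where the suprema are taken over $f\in C[0,k]\setminus\mathcal P_{k-1}$.

These constants are finite by Whitney's theorem~\cite{W}. Simple examples give
\begin{equation}\label{low}
W_k\ge\tfrac12,\qquad W_k'\ge1,\qquad \widetilde W_k\ge1,
\end{equation}
see Example~\ref{ex1}. Sendov~\cite{S82} (see also~\cite{SP} and the survey~\cite{K02})
conjectured that
\begin{equation}\label{conj}
W_k\le1\qquad\text{and}\qquad W_k'\le2 .
\end{equation}
The early upper bounds grew rapidly with $k$. Ivanov and Takev~\cite{IT} obtained
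$W_k=O(k\log k)$, Binev~\cite{B} obtained $W_k=O(k)$, and Sendov~\cite{S87} proved that
$W_k\le6$. Further progress came from Kryakin's study of the polynomial $Q(f)$,
see~\cite{K94}, \cite{K97}, \cite{KT}. To our knowledge, the best bounds valid for large $k$
are those of Gilewicz, Kryakin, and Shevchuk~\cite{GKS}:
\begin{equation}\label{gks}
W_k\le\widetilde W_k\le2+e^{-2},\qquad W_k'\le3 .
\end{equation}
The inequalities~\eqref{conj} have been verified only for a few small values of $k$,
see~\cite{K97}, \cite{Z}, \cite{K02}.

This leads to two questions. Are the inequalities~\eqref{conj} true for large $k$? How much of
the gap between~\eqref{low} and~\eqref{gks} is real? We show that the gap disappears in the
limit:
\begin{equation}\label{main}
W_k=\frac12+O\Big(\frac1{\log k}\Big),\qquad
W_k'=1+O\Big(\frac1{\log k}\Big),\qquad
\widetilde W_k=1+O\Big(\frac1{\log\log k}\Big).
\end{equation}
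In particular, both of Sendov's conjectures hold for all sufficiently large $k$, with bounds
that are asymptotically half of the conjectured ones. We do not prove~\eqref{conj} for every
$k$. Finitely many values remain, and we have not computed the threshold.

Our use of Steklov averages is related to the method of Kolomoitsev and Lomako~\cite{KL}, see
also~\cite{K26}, \cite{ACK}. To estimate the error of a sampling operator, they insert a
generalized Steklov average, whose deviation from $f$ is a mean of finite differences. The
contribution of the nodes is kept as a separate discrete seminorm and is not replaced by a
local supremum. In~\cite{KL} the order of the differences is fixed and the constants play no
role. We use a similar splitting as the order tends to infinity, which requires three new steps.

First, the usual Steklov average of order $k$ has exponentially large norm. We average over the
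step with the density $ah^{-2}e^{-a/h}$ in place of the uniform one, and the resulting operator
is positive. Second, we prove that this average differs from $f-Q(f)$ at a suitably shifted
point by only $O(\omega_k(f)/\log k)$. Third, the known pointwise bounds for $f-Q(f)$ lose a
factor $\log k$ at most of the nodes $X_k$, and we remove almost all of this loss by estimating
the discrete seminorm as a whole.

We also rely on ideas from the earlier work on~\eqref{conj}. The reduction to $f-Q(f)$,
Lemma~\ref{leG}, and, up to the form of the constants, Lemma~\ref{lePt} are known,
see~\cite{K94}, \cite{KT}, \cite{GKS}. We include their short proofs. The deconvolution in
Lemma~\ref{leLip} is the standard argument from Wiener's Tauberian theory.

In Section~2 we introduce the Steklov averages and the discrete seminorm. Section~3 contains
the auxiliary estimates. The relations~\eqref{main} are proved in Section~4: best approximation
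is treated in Subsection~4.1, Lagrange interpolation in Subsection~4.2, and interpolation in the
mean in Subsection~4.3. In Section~5 we give the examples behind~\eqref{low} and comment on what
remains open.

\section{Main definitions and preliminary results}

We write
$$
\la=\log k,\qquad m=\lfloor k/2\rfloor,\qquad H_n=\sum_{i=1}^n\frac1i\quad(H_0=0).
$$
The letter $C$ and the symbol $O$ refer to absolute constants. Since the Whitney constants are
finite, we may assume in all proofs that $k$ exceeds a suitable absolute constant. Up to the end
of Section~4, we fix $f\in C[0,k]$ with $\omega_k(f)\le1$ and put
$$
g=f-Q(f),\qquad G(x)=\int_0^xg(t)\,dt.
$$
Then $|\Delta_h^kg|=|\Delta_h^kf|\le1$ and $G(j)=0$ for $j=0,\dots,k$. Replacing $f$ by
$f(k-\cdot)$ replaces $g$ by $g(k-\cdot)$. Hence every estimate on the left half of the interval
has a counterpart on the right half, and we refer to this as symmetry. By $g^*$ we denote the
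function on $[0,\infty)$ that equals $g$ on $[0,m]$ and vanishes on $(m,\infty)$.

For real $u\in[0,k]$, let $\binom ku=k!/(\Gamma(u+1)\Gamma(k-u+1))$. The polynomial
$$
A(u)=A_k(u)=u\prod_{i=1}^k\Big(1-\frac ui\Big)
$$
satisfies
\begin{equation}\label{A}
|A(u)|=\frac{|\sin\pi u|}{\pi}\binom ku^{-1},\qquad
A'(j)=(-1)^j\binom kj^{-1},\qquad
\frac1{A(u)}=\sum_{j=0}^k\binom kj\frac{(-1)^j}{u-j}.
\end{equation}

The following lemma rests on an identity that goes back to Zhuk and Natanson,
see~\cite{GKS}.

\begin{lemma}\label{leG}
We have $|G(x)|\le|A(x)|$ on $[0,k]$, and $|g(j)|\le\binom kj^{-1}$ for $j=0,\dots,k$.
\end{lemma}

\begin{proof}
If $x$ is not an integer, then by~\eqref{A}
$$
\int_0^1\Delta_t^kg\big((1-t)x\big)\,dt
=\sum_{j=0}^k(-1)^j\binom kj\frac{G(j)-G(x)}{j-x}=\frac{G(x)}{A(x)}.
$$
The left-hand side is at most $1$ in absolute value. Letting $x\to j$ gives
$|g(j)|\le|A'(j)|$.
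\end{proof}

We measure the values of $g$ at the interpolation nodes by the discrete seminorm
$$
\|g\|_{X_k}=\sum_{j=1}^{k-1}\frac1j\binom{k-1}j|g(x_j)|.
$$

Next, for $a>0$, consider the probability density
$$
w_a(h)=\frac{d}{dh}\,e^{-a/h}=\frac a{h^2}\,e^{-a/h},\qquad h>0.
$$
For a bounded measurable function $\phi$ on $[0,\infty)$, we define the Steklov average of
order $k$ by
\begin{equation}\label{S}
S_a\phi(x)=\sum_{j=1}^k(-1)^{j-1}\binom kj\int_0^\infty\phi(x+jh)\,w_a(h)\,dh .
\end{equation}
Thus $\phi(x)-S_a\phi(x)=\int_0^\infty\Delta_h^k\phi(x)w_a(h)\,dh$. Let $Y$ be a random variable
with
$$
\Prob(Y\le y)=(1-e^{-y})^k,\qquad y\ge0.
$$
For $t\ge0$, we have $\Prob(Y>\la+t)\le e^{-t}$ and $\Prob(Y<\la-t)\le\exp(-e^t)$. Hence
\begin{equation}\label{Y}
\E|Y-\la|\le C,\qquad \Prob(Y<\la/2)\le e^{-\sqrt k}.
\end{equation}

\begin{proposition}\label{prS}
For all $a>0$ and $x\ge0$, we have $S_a\phi(x)=\E\,\phi(x+a/Y)$.
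\end{proposition}

\begin{proof}
For $z>0$,
$$
\Prob(a/Y\le z)=1-(1-e^{-a/z})^k=\sum_{j=1}^k(-1)^{j-1}\binom kj e^{-aj/z}.
$$
Therefore $a/Y$ has the density $\sum_{j=1}^k(-1)^{j-1}\binom kj j^{-1}w_a(z/j)$. The
substitution $z=jh$ in~\eqref{S} produces the same kernel.
\end{proof}

So $S_a$ is positive, and $S_a\phi(x)$ is an average of $\phi$ concentrated near $x+a/\la$.

\section{Auxiliary results}

\subsection{Classical inequalities and binomial coefficients}

We use three classical facts, see~\cite[Chs.~4 and~7]{DL} and~\cite[Ch.~VIII]{HLP}.
\begin{itemize}
\item[(B)] If $P\in\mathcal P_n$, then
$\max_{[-1/2,1/2]}|P'|\le2n\max_{[-1,1]}|P|$ (Bernstein's inequality).
\item[(J)] A continuous $2\pi$-periodic function $\phi$ can be approximated uniformly by a
trigonometric polynomial of degree at most $k-1$ with error at most
$C\sup_{|\theta-\theta'|\le1/k}|\phi(\theta)-\phi(\theta')|$ (Jackson's theorem).
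\item[(H)] For every finite sequence $(c_i)$, we have
$\sum_{j}\big|\sum_{i\ne j}\frac{c_i}{i-j}\big|^2\le\pi^2\sum_i|c_i|^2$ (Hilbert's inequality).
\end{itemize}

\begin{lemma}\label{leBin}
For $i=0,\dots,k$ and $0\le\delta\le2/k$,
\begin{equation}\label{bin1}
\binom ki\big|A\big(i+(k-i)\delta\big)\big|\le Ck\delta .
\end{equation}
Moreover,
\begin{equation}\label{bin2}
\sum_{j=1}^k\frac{I_j}{j^2}\le\frac C\la,\qquad\text{where}\quad
I_j=\binom kj\bigg|\int_j^m|A(z)|\,dz\bigg|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi(u)=\log\binom ku$. The digamma function $\Psi$ satisfies
$t^{-1}\le\Psi'(t)\le t^{-1}+t^{-2}$. Hence, for $0\le u\le k/2$,
\begin{equation}\label{phi}
\log\frac{k-u+1}{u+1}\le\varphi'(u)=-\varphi'(k-u)\le1+\log\frac{k-u+1}{u+1}.
\end{equation}
Inequality~\eqref{bin1} is trivial for $i=k$. Let $i<k$ and $z=i+(k-i)\delta$. On $[i,z]$ we
have $k-u\ge(k-i)/2$, so $-\varphi'(u)\le1+\log\frac{2k}{k-i}$. Therefore
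$$
\varphi(i)-\varphi(z)\le\frac{2(k-i)}k\Big(1+\log\frac{2k}{k-i}\Big)\le C.
$$
Since $|\sin\pi z|\le\pi k\delta$, inequality~\eqref{bin1} follows from~\eqref{A}.

By~\eqref{phi}, $\varphi'(u)\ge(k-2u)/(k+1)$ on $[0,k/2]$. Thus, for $j\le z\le k/2$,
$$
\binom kj|A(z)|\le e^{\varphi(j)-\varphi(z)}\le\exp\Big(-\frac{(z-j)(k-z-j)}{k+1}\Big).
$$
This gives $I_j\le C$ for $j\le k/4$. Since $k-z-j\ge z-j$, it also gives $I_j\le C\sqrt k$ for
$j\le k/2$, and then for all $j$ because $\varphi(k-u)=\varphi(u)$. Finally,
$\varphi'\ge\la/3$ on $[0,2\sqrt k]$ and $\varphi$ increases on $[0,k/2]$. Hence, for
$j\le\sqrt k$,
$$
I_j\le3/\la+ke^{-\la\sqrt k/3}\le C/\la.
$$
The sum in~\eqref{bin2} is therefore at most $C/\la+C/\sqrt k$.
\end{proof}

\subsection{Pointwise estimates}

Put
$$
\gamma_i(\delta)=(-1)^i\binom ki G\big(i+(k-i)\delta\big).
$$
By Lemma~\ref{leG} and~\eqref{bin1},
\begin{equation}\label{gam}
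|\gamma_i(\delta)|\le Ck\delta,\qquad 0\le\delta\le2/k .
\end{equation}

\begin{lemma}\label{lePt}
Let $0\le x\le k/2$, $j=\lfloor x\rfloor$, and $\delta=(x-j)/(k-j)$. Then
\begin{equation}\label{id}
\begin{split}
\int_0^{1-\delta}\Delta_h^kg(x-jh)\,dh
={}&(-1)^j(1-\delta)\binom kj g(x)\\
&+(H_{k-j}-H_j)\gamma_j(\delta)+\sum_{i\ne j}\frac{\gamma_i(\delta)}{i-j},
\end{split}
\end{equation}
and
\begin{equation}\label{pt}
\binom kj|g(x)|\le1+C(x-j)\la .
\end{equation}
In particular,
\begin{equation}\label{pt2}
\|g\|\le C\la\qquad\text{and}\qquad |g(x)|\le C\la/k\quad\text{for}\quad 1\le x\le k-1 .
\end{equation}
\end{lemma}

\begin{proof}
The points $z_i=x+(i-j)(1-\delta)=i+(k-i)\delta$ lie in $[0,k]$, so all the differences
in~\eqref{id} are defined. Termwise integration shows that the left-hand side equals
$$
(-1)^j(1-\delta)\binom kj g(x)+\sum_{i\ne j}(-1)^i\binom ki\frac{G(z_i)-G(x)}{i-j}.
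$$
Comparing the constant terms of the Laurent expansions at $u=j$ in the last formula
of~\eqref{A}, we get
$$
\sum_{i\ne j}\binom ki\frac{(-1)^i}{i-j}=(-1)^j\binom kj(H_j-H_{k-j}).
$$
Since $x=z_j$, this proves~\eqref{id}. The left-hand side of~\eqref{id} is at most $1-\delta$ in
absolute value, and $k\delta\le2(x-j)\le2$. So~\eqref{pt} follows from~\eqref{gam},
and~\eqref{pt2} follows from~\eqref{pt} by symmetry.
\end{proof}

\subsection{The Steklov average on a finite interval}

The average $S_a$ uses arbitrarily large steps, for which we have no control of the differences.
The next lemma shows that these steps contribute one explicit term and a small remainder. For
$0\le x\le1/\la$, put
$$
h_x=1-\frac xk,\qquad \beta(x)=\sum_{j=1}^k\frac{\gamma_j(x/k)}j .
$$
By~\eqref{gam},
\begin{equation}\label{beta}
|\beta(x)|\le Cx\la .
\end{equation}
With $r=a/h$, we have $w_a(h)=h^{-1}re^{-r}$ and $w_a'(h)=h^{-2}(r^2-2r)e^{-r}$. Hence
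\begin{equation}\label{w}
w_a(h)+|w_a'(h)|\le C,\qquad a>0,\quad h\ge1/3 .
\end{equation}

\begin{lemma}\label{leSt}
Uniformly in $0\le x\le1/\la$ and $a>0$,
$$
S_ag^*(x)=e^{-a/h_x}g(x)-\int_0^{h_x}\Delta_h^kg(x)\,w_a(h)\,dh+\beta(x)w_a(h_x)+O(1/\la).
$$
\end{lemma}

\begin{proof}
Let $z_j=x+jh_x=j+(k-j)x/k$. Since $\int_0^{h_x}w_a=e^{-a/h_x}$, we have
$$
e^{-a/h_x}g(x)-\int_0^{h_x}\Delta_h^kg(x)w_a(h)\,dh
=\sum_{j=1}^k\binom kj\frac{(-1)^{j-1}}j\int_x^{z_j}g(z)\,w_a\Big(\frac{z-x}j\Big)dz .
$$
If every upper limit $z_j$ is replaced by $m$, the right-hand side becomes $S_ag^*(x)$. As
$G(m)=0$, integration by parts gives
$$
\int_{z_j}^mg(z)\,w_a\Big(\frac{z-x}j\Big)dz
=-G(z_j)w_a(h_x)-\frac1j\int_{z_j}^mG(z)\,w_a'\Big(\frac{z-x}j\Big)dz .
$$
After summation in $j$, the boundary terms give $\beta(x)w_a(h_x)$. For $z$ between $z_j$ and
$m$, we have $(z-x)/j\ge1/3$. By~\eqref{w} and Lemma~\ref{leG}, the remaining terms are bounded
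in total by
$$
C\sum_{j=1}^k\frac1{j^2}\bigg(I_j+\binom kj\int_j^{z_j}|A(z)|\,dz\bigg).
$$
This is $O(1/\la)$ by Lemma~\ref{leBin}.
\end{proof}

\subsection{Regularity on the logarithmic scale}

We first show that, on an interval comparable in length to its distance from the origin, $g^*$
is close to a polynomial of degree only $O(\log k)$.

\begin{lemma}\label{leDeg}
Let $n=\lceil9\la\rceil$. For every $\xi>0$ there is $P\in\mathcal P_n$ such that
$$
|g^*(x)-P(x)|\le C\la/k,\qquad 3\xi/4\le x\le5\xi/4 .
$$
\end{lemma}

\begin{proof}
For $\xi\ge4/3$, take $P=0$ and use~\eqref{pt2}. Let $\xi<4/3$.

For $0<h\le1$, let $U_h\in\mathcal P_k$ interpolate $\int_0^xf$ at $0,h,\dots,kh$, and put
$Q_h=U_h'$. Then $Q_h(h\,\cdot)=Q(f(h\,\cdot))$, and in particular $Q_1=Q(f)$. Applying
Lemma~\ref{leG} and~\eqref{pt2} to $f(h\,\cdot)$, we get
\begin{equation}\label{Qh}
|f(jh)-Q_h(jh)|\le|A'(j)|,\qquad |f-Q_h|\le C\la/k\quad\text{on}\quad[h,3h].
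\end{equation}
The coefficients of $U_h$ are continuously differentiable in $h$. Differentiating the
interpolation conditions gives $(\partial_hU_h)(jh)=j\big(f(jh)-Q_h(jh)\big)$. By Lagrange's
formula,
$$
\partial_hU_h(z)=\sum_{j=1}^k\frac{f(jh)-Q_h(jh)}{A'(j)}\cdot\frac{jA(u)}{u-j},
\qquad u=\frac zh .
$$
For complex $u$ with $|u|\le4$,
$$
\Big|\frac{jA(u)}{u-j}\Big|=|u|\prod_{1\le i\le k,\ i\ne j}\Big|1-\frac ui\Big|
\le4\prod_{i=1}^k\Big(1+\frac4i\Big)\le Ck^4 .
$$
Thus $|\partial_hU_h(z)|\le Ck^5$ for $|z|\le4h$. By Cauchy's estimates,
$|\partial_hU_h''(z)|\le Ck^5h^{-2}$ for $|z|\le3h$.

Put $b=\xi/2$ and $R=Q_b-Q_1$. Then $R'=-\int_b^1\partial_hU_h''\,dh$, so $|R'(z)|\le Ck^5/b$
for $|z|\le3b$. Consequently,
$$
|R(z)-R(\xi)|\le Ck^5,\qquad |z-\xi|\le\xi/2 .
$$
Let $P$ be the Taylor polynomial of $R$ of degree $n$ at $\xi$. For $|z-\xi|\le\xi/4$, we obtain
$|R(z)-P(z)|\le Ck^52^{-n}\le C/k$. Finally, $g-R=f-Q_b$, and this is $O(\la/k)$ on $[b,3b]$
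by~\eqref{Qh}.
\end{proof}

Lemma~\ref{leDeg} excludes oscillations of $g^*$ on relative scales much finer than $1/\la$.
Lemma~\ref{leSt} controls the averages of $g^*$ on the relative scale $1/\la$. Together they
give the following estimate.

\begin{lemma}\label{leLip}
For all $x,x'>0$,
\begin{equation}\label{lip}
|g^*(x)-g^*(x')|\le C\Big(\Big|\log\frac x{x'}\Big|+\frac1\la\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta\in[0,1]$ and put
$$
\Phi(t)=g^*\big(e^{(t+\theta)/\la}\big)-g^*\big(e^{t/\la}\big),\qquad
M=\sup_{t\in\R}|\Phi(t)|<\infty .
$$
It suffices to prove that $M\le C/\la$, since~\eqref{lip} then follows by the triangle
inequality.

\emph{Step 1.} We claim that, with an absolute constant $C_1$,
\begin{equation}\label{st1}
|\Phi(t)-\Phi(t_0)|\le C_1M|t-t_0|+C\la/k,\qquad t,t_0\in\R .
\end{equation}
We may take $C_1\ge2$ and assume that $|t-t_0|\le1$. Let $\xi=e^{t_0/\la}$, let $P$ be given by
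Lemma~\ref{leDeg}, and put $P_1(x)=P(e^{\theta/\la}x)-P(x)$. For $|x-\xi|\le\xi/8$, we have
$\Phi(\la\log x)=P_1(x)+O(\la/k)$, and so $|P_1(x)|\le M+C\la/k$. By (B),
$$
|P_1'(x)|\le C\la\xi^{-1}(M+\la/k),\qquad |x-\xi|\le\xi/16 .
$$
Since $|e^{t/\la}-\xi|\le2\xi|t-t_0|/\la\le\xi/16$, this proves~\eqref{st1}.

\emph{Step 2.} Let $\kappa_k$ be the density of $T=\la\log(\la/Y)$. For $t\in\R$, put
$a=\la e^{t/\la}$ and $a'=ae^{\theta/\la}$. Then $a/Y=e^{(t+T)/\la}$, and
Proposition~\ref{prS} gives
$$
\int_\R\Phi(t+r)\kappa_k(r)\,dr=S_{a'}g^*(0)-S_ag^*(0).
$$
We apply Lemma~\ref{leSt} with $x=0$, where $\beta(0)=0$ and $|g(0)|\le1$. Since
$ae^{-a}\le1$ and $\int_0^\infty|a\,\partial_aw_a(h)|\,dh=\int_0^\infty|1-r|e^{-r}dr\le1$,
we obtain
\begin{equation}\label{st2}
\bigg|\int_\R\Phi(t+r)\kappa_k(r)\,dr\bigg|
\le|e^{-a}-e^{-a'}|+\int_0^\infty|w_a-w_{a'}|\,dh+\frac C\la\le\frac C\la .
\end{equation}

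\emph{Step 3.} With $y=\la e^{-r/\la}$, we have
$$
\kappa_k(r)=ke^{-y}(1-e^{-y})^{k-1}e^{-r/\la}\longrightarrow\kappa(r):=e^{r-e^r}
\qquad(k\to\infty)
$$
for every $r$. All these functions are probability densities, so
$\|\kappa_k-\kappa\|_{L_1(\R)}\to0$. The Fourier transform
$\widehat\kappa(\tau)=\Gamma(1-i\tau)$ is smooth and has no real zeros.

Fix a function $\eta$ such that $\widehat\eta\in C_c^\infty(\R)$, $\int\eta=1$, and
$C_1\int|r\eta(r)|\,dr\le1/4$. The last condition can be achieved by a dilation. Define $\rho$
by $\widehat\rho=\widehat\eta/\widehat\kappa\in C_c^\infty(\R)$. Then $\rho\in L_1(\R)$ and
$\eta=\rho*\kappa$. Neither $\eta$ nor $\rho$ depends on $k$ or $f$. By~\eqref{st1}
and~\eqref{st2},
\begin{equation*}
\begin{split}
|\Phi(t)|&\le\frac M4+\frac{C\la}k+\bigg|\int_\R\Phi(t+r)\eta(r)\,dr\bigg|\\
&\le\frac M4+\frac{C\la}k
+\|\rho\|_{L_1(\R)}\Big(\frac C\la+M\|\kappa_k-\kappa\|_{L_1(\R)}\Big).
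\end{split}
\end{equation*}
For large $k$, this gives $M\le M/2+C/\la$, as required.
\end{proof}

\section{Main results}

\subsection{Best approximation}

We begin by describing $g$ near an endpoint.

\begin{proposition}\label{prEnd}
Let $0\le x\le1/\la$, $y>0$, and $a=y\la$. Then
\begin{equation}\label{end}
\big|g^*(x+y)-e^{-a/h_x}g(x)-\beta(x)w_a(h_x)\big|\le e^{-a/h_x}+C/\la .
\end{equation}
In particular, $\|g\|\le C$,
\begin{equation}\label{end0}
|g^*(y)-k^{-y}g(0)|\le k^{-y}+C/\la,\qquad y\ge0,
\end{equation}
and
\begin{equation}\label{osc}
|g(x)-g(x')|\le1+C/\la,\qquad x,x'\in[0,\la^{-2}].
\end{equation}
\end{proposition}

\begin{proof}
If $Y\ge\la/2$, then
$$
\Big|\log\frac{x+a/Y}{x+y}\Big|\le\Big|\log\frac\la Y\Big|\le\frac{2|Y-\la|}\la .
$$
Hence Proposition~\ref{prS}, \eqref{lip}, \eqref{Y}, and~\eqref{pt2} give
$$
|S_ag^*(x)-g^*(x+y)|\le C/\la+C\la e^{-\sqrt k}\le C/\la .
$$
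The integral in Lemma~\ref{leSt} is at most $e^{-a/h_x}$ in absolute value, and~\eqref{end}
follows.

Taking $x=0$, we get~\eqref{end0}. Together with $|g(0)|\le1$, \eqref{pt2}, and symmetry, this
shows that $\|g\|\le C$. Finally, let $0\le x<x'=x+y\le\la^{-2}$. Then $a\le1/\la$, and
$\beta(x)w_a(h_x)=O(1/\la)$ by~\eqref{beta} and~\eqref{w}. So~\eqref{end} implies~\eqref{osc}.
\end{proof}

\begin{theorem}\label{th1}
There is an absolute constant $C$ such that
$$
\frac12\le W_k\le\frac12+\frac C{\log k},\qquad k\ge2 .
$$
\end{theorem}

\begin{proof}
The lower bound is given in Example~\ref{ex1}. Put $\sigma=\la^{-2}$, and let $c_0$ be the
midpoint of the range of $g$ on $[0,\sigma]$. Define $\bar g\in C[0,k]$ by
$$
\bar g(x)=c_0+(2x/\sigma-1)_+\,\big(g(x)-c_0\big),\qquad 0\le x\le\sigma,
$$
by the symmetric formula on $[k-\sigma,k]$, and by $\bar g=g$ elsewhere. By~\eqref{osc},
\begin{equation}\label{half}
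\|g-\bar g\|\le\frac12+\frac C\la .
\end{equation}
The function $\bar g$ is constant on $[0,\sigma/2]$. On $[\sigma/2,2]$, we use~\eqref{lip} and
the bound $\|g\|\le C$. This gives
\begin{equation}\label{bar}
|\bar g(x)-\bar g(x')|\le C\big(\la^2|x-x'|+1/\la\big),\qquad x,x'\in[0,2].
\end{equation}

Let $x=k\sin^2(\theta/2)$ and $x'=k\sin^2(\theta'/2)$, where $|\theta-\theta'|\le1/k$. Then
$|x-x'|\le1/2$ and $|\sqrt x-\sqrt{x'}|\le1/(2\sqrt k)$. If one of the two points lies in
$[0,1]$, then $|x-x'|\le2/\sqrt k$, and~\eqref{bar} gives $|\bar g(x)-\bar g(x')|\le C/\la$. The
same holds by symmetry if one of them lies in $[k-1,k]$, and by~\eqref{pt2} if both lie in
$[1,k-1]$.

We now apply (J) to the even function $\bar g(k\sin^2(\theta/2))$. The approximating polynomial
can be taken even, and then it is an element of $\mathcal P_{k-1}$ in the variable $x$. Thus
$E_{k-1}(\bar g)\le C/\la$. By~\eqref{half},
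$$
E_{k-1}(f)=E_{k-1}(g)\le\|g-\bar g\|+E_{k-1}(\bar g)\le\frac12+\frac C\la .
\qedhere
$$
\end{proof}

\subsection{Lagrange interpolation}

The next inequality splits the interpolation error into a part controlled by the Steklov average
and a discrete part, in the spirit of~\cite[Theorem~4.1]{KL}.

\begin{proposition}\label{prL}
For $0\le x\le k/2$,
$$
|f(x)-L(f)(x)|\le k^{-x}\big(1+x\|g\|_{X_k}\big)+C/\la .
$$
\end{proposition}

\begin{proof}
Put $b_j=\binom{k-1}j|g(x_j)|$. We have $x_j=j+j/(k-1)$ and $x_{k-1-j}=k-x_j$. So~\eqref{pt} and
symmetry give
\begin{equation}\label{bj}
b_j\le1+Cj\la/k,\qquad j=0,\dots,k-1 .
\end{equation}
In particular, $\|g\|_{X_k}\le C\la$ and $\sum_{j\ge1}b_j/j^2\le C$. With $u=x(k-1)/k$, we have
$$
f(x)-L(f)(x)=g(x)-\sum_{j=0}^{k-1}g(x_j)l_j(x),\qquad
l_j(x)=(-1)^j\binom{k-1}j\frac{A_{k-1}(u)}{u-j}.
$$

Suppose first that $u\ge1/2$. Then $\binom{k-1}u\ge\binom{k-1}{1/2}\ge\sqrt k/C$. By~\eqref{A}
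with $k-1$ in place of $k$, and by~\eqref{bj},
$$
\sum_{j=0}^{k-1}|g(x_j)l_j(x)|\le\frac C{\sqrt k}\sum_{j=0}^{k-1}\frac{b_j}{1+|u-j|}
\le\frac{C\la^2}{\sqrt k}.
$$
Also $|g(x)|\le C/\la$ by~\eqref{end0} and~\eqref{pt2}. Hence the error is $O(1/\la)$.

Now let $u<1/2$. Then
$$
l_0(x)=\prod_{i=1}^{k-1}\Big(1-\frac ui\Big)=k^{-x}\big(1+O(x)\big)=k^{-x}+O(1/\la).
$$
So~\eqref{end0} gives $|g(x)-g(0)l_0(x)|\le k^{-x}+C/\la$. Since $A_{k-1}(u)=ul_0(x)$ and
$1/(j-u)\le1/j+1/j^2$ for $j\ge1$, we also have
$$
\sum_{j=1}^{k-1}|g(x_j)l_j(x)|\le xk^{-x}(1+Cx)\big(\|g\|_{X_k}+C\big)
\le xk^{-x}\|g\|_{X_k}+\frac C\la .
$$
In the last step we used $(x+x^2\la)k^{-x}\le C/\la$.
\end{proof}

The pointwise bound~\eqref{bj} gives only $\|g\|_{X_k}\le C\la$. To find the limit of $W_k'$, we
need the coefficient of $\la$ to be $1$.

\begin{proposition}\label{prD}
We have $\|g\|_{X_k}\le\la+C\log^2\la$.
\end{proposition}

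\begin{proof}
Let $d=\lfloor k/\la^2\rfloor$. We claim that, for every set $B$ of at most $d$ consecutive
integers in $(d,(k-1)/2]$,
\begin{equation}\label{block}
\sum_{j\in B}\binom kj|g(x_j)|\le Cd\log\la .
\end{equation}
For $x=x_j$, the parameter in Lemma~\ref{lePt} is $\delta_j=j/((k-1)(k-j))$. If $j\in B$, then
$0\le H_{k-j}-H_j\le C\log\la$. Hence~\eqref{id} and~\eqref{gam} give
\begin{equation}\label{bl1}
\binom kj|g(x_j)|\le C\log\la+2\bigg|\sum_{i\ne j}\frac{\gamma_i(\delta_j)}{i-j}\bigg| .
\end{equation}
Fix $j_0\in B$ and put $B'=\{i\in\{0,\dots,k\}:|i-j_0|\le2d\}$. If $i\notin B'$, then
$|i-j|>d$. These indices contribute at most $C\log(k/d)\le C\log\la$ to the sum in~\eqref{bl1}.

Let $i\in B'$, so that $i\le2k/3$. We have $\binom ki|g(z)|\le C\la$ for $z\in[i,i+2]$. For
$z\le k/2$ this follows from~\eqref{pt}. For $z>k/2$ it follows by symmetry, because
$\binom ki\le C\binom k{\lceil z\rceil}$ in this range. Therefore $|\gamma_i'(\delta)|\le Ck\la$
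on $[0,2/k]$. Since $|\delta_j-\delta_{j_0}|\le Cd/k^2$, we get
$$
|\gamma_i(\delta_j)-\gamma_i(\delta_{j_0})|\le C/\la .
$$
So replacing $\delta_j$ by $\delta_{j_0}$ in the terms with $i\in B'$ changes the sum
in~\eqref{bl1} by $O(1)$. By the Cauchy--Schwarz inequality, (H), and~\eqref{gam},
$$
\sum_{j\in B}\bigg|\sum_{i\in B',\,i\ne j}\frac{\gamma_i(\delta_{j_0})}{i-j}\bigg|
\le\pi\sqrt d\,\bigg(\sum_{i\in B'}|\gamma_i(\delta_{j_0})|^2\bigg)^{1/2}\le Cd .
$$
This proves~\eqref{block}.

We now split the sum $\|g\|_{X_k}=\sum b_j/j$ into three ranges. By~\eqref{bj},
$$
\sum_{j=1}^d\frac{b_j}j\le\Big(1+\frac C\la\Big)H_d\le\la+C .
$$
Applying~\eqref{block} to the blocks $rd<j\le(r+1)d$, we obtain
$$
\sum_{d<j\le(k-1)/2}\frac{b_j}j\le C\log\la\sum_{1\le r\le k/d}\frac1r\le C\log^2\la .
$$
Finally, \eqref{bj} and~\eqref{block} give $\sum_{0\le j\le(k-1)/2}b_j\le Ck\log\la$. By
symmetry, the same bound holds for the sum over $j>(k-1)/2$. These indices therefore contribute
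at most $C\log\la$ to $\|g\|_{X_k}$.
\end{proof}

\begin{theorem}\label{th2}
There is an absolute constant $C$ such that
$$
1\le W_k'\le1+\frac C{\log k},\qquad k\ge2 .
$$
\end{theorem}

\begin{proof}
The lower bound is given in Example~\ref{ex1}. By symmetry, it suffices to estimate the error
for $0\le x\le k/2$. Put $s=x\la$. By Propositions~\ref{prL} and~\ref{prD},
$$
|f(x)-L(f)(x)|\le e^{-s}(1+s+\varepsilon s)+\frac C\la,\qquad
\varepsilon=\frac{C\log^2\la}\la .
$$
Since $1+s+\varepsilon s\le1+s+s^2/2+\varepsilon^2/2\le e^s+\varepsilon^2/2$, the right-hand
side is at most $1+C/\la$.
\end{proof}

\begin{corollary}\label{cor}
We have $\lim_{k\to\infty}W_k=1/2$ and $\lim_{k\to\infty}W_k'=1$. In particular, there is $k_0$
such that both inequalities~\eqref{conj} hold for all $k\ge k_0$.
\end{corollary}

\subsection{Interpolation in the mean}

\begin{theorem}\label{th3}
There is an absolute constant $C$ such that
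$$
1\le\widetilde W_k\le1+\frac C{\log\log k},\qquad k\ge3 .
$$
\end{theorem}

\begin{proof}
The lower bound is given in Example~\ref{ex1}. For $1/\la\le x\le k/2$, we have
$|g(x)|\le2/e+C/\la$ by~\eqref{end0} and~\eqref{pt2}. By symmetry, it remains to consider
$0\le x\le1/\la$.

We first improve~\eqref{beta}. Take $a=h_x\log\la$ in~\eqref{end}. Then $e^{-a/h_x}=1/\la$ and
$w_a(h_x)\ge(\log\la)/\la$. By~\eqref{end0}, we also have
$|g^*(x+y)|\le2e^{-a}+C/\la\le C/\la$. Hence
\begin{equation}\label{beta2}
|\beta(x)|\le C/\log\la,\qquad 0\le x\le1/\la .
\end{equation}

Suppose that $|g(x)|\ge1$ for some $x\in[0,1/\la]$. Replacing $f$ by $-f$ if necessary, we may
assume that $g(x)\ge1$. For $0\le x'<x$, apply~\eqref{end} at the point $x'$ with $y=x-x'$.
By~\eqref{beta2} and~\eqref{w},
$$
1\le g(x)\le e^{-a/h_{x'}}\big(g(x')+1\big)+C/\log\la .
$$
Thus $g(x')\ge-C/\log\la$ on $[0,x]$, and so $H_kG(x)\ge-C/\log\la$. Identity~\eqref{id} with
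$j=0$ reads
$$
h_xg(x)=\int_0^{h_x}\Delta_h^kg(x)\,dh-H_kG(x)-\beta(x).
$$
It follows that $g(x)\le1+C/\log\la$.
\end{proof}

\section{Examples and remarks}

One family of functions gives all three of the known lower bounds~\eqref{low}. By
Theorems~\ref{th1}--\ref{th3}, it is asymptotically extremal in all three problems.

\begin{example}\label{ex1}
Let $k\ge2$ be fixed and let $f_\mu(x)=e^{-\mu x}$, $\mu>0$. Then $\omega_k(f_\mu)\le1$ and, as
$\mu\to\infty$,
$$
E_{k-1}(f_\mu)\to\tfrac12,\qquad
\liminf\|f_\mu-L(f_\mu)\|\ge1,\qquad
\|f_\mu-Q(f_\mu)\|\to1 .
$$
\end{example}

\begin{proof}
We have $\Delta_h^kf_\mu(x)=e^{-\mu x}(1-e^{-\mu h})^k\in[0,1]$. Put $t_\mu=\mu^{-1/2}$, so that
$t_\mu\to0$ and $f_\mu(t_\mu)\to0$.

The polynomials $P_\mu$ of best approximation to $f_\mu$ are uniformly bounded and have fixed
degree. Hence they are equicontinuous, and
$$
2E_{k-1}(f_\mu)\ge|f_\mu(0)-f_\mu(t_\mu)|-|P_\mu(0)-P_\mu(t_\mu)|\to1 .
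$$
On the other hand, $\|f_\mu-1/2\|\le1/2$.

Next, $L(f_\mu)\to l_0$ uniformly and $l_0(0)=1$. So the interpolation error at $t_\mu$ tends to
$1$ in absolute value. Finally, $\int_{j-1}^jf_\mu\to0$ for $j=1,\dots,k$, and therefore
$Q(f_\mu)\to0$ uniformly.
\end{proof}

\begin{remark}
\normalfont For $f=f_\mu$ with $\mu\to\infty$, we have $g(0)\to1$ and $g(y)\to0$ for every
$y>0$. Hence the term $k^{-y}$ on the right-hand side of~\eqref{end0} and the constant $1$
in~\eqref{osc} cannot be decreased. The example also shows that no estimate of $\|f-Q(f)\|$
alone can give a bound for $W_k$ below $1$. This is why the proof of Theorem~\ref{th1} corrects
$Q(f)$ by a second polynomial.
\end{remark}

\begin{remark}
\normalfont The limiting values are not the exact values for every $k$: Whitney~\cite{W} showed
that $W_3\ge8/15$. We do not know whether the remainders in~\eqref{main} have the correct order.
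All constants in our proofs are effective, but the remainders decay slowly, and we do not expect
the resulting $k_0$ in Corollary~\ref{cor} to be small. The inequalities~\eqref{conj} remain open
for the values of $k$ between the cases verified earlier and $k_0$.
\end{remark}

\end{document}
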